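\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the bounds on bipartite Erd\H{o}s-Rado numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bipartite Erd\H{o}s-Rado number $ER_B(m)$ is the least $n$ for which every
edge-coloring of $K_{n,n}$, with any number of colors, contains a canonically
colored $K_{m,m}$. Dob\'ak and Mulrenin proved that
\[
  \log ER_B(m)=\Theta(m\log m).
\]
We give a short, self-contained proof. The upper bound takes a pigeonhole
argument and one expectation, and needs no Tur\'an-type theorem. It also
recovers the sharper estimate $ER_B(m)\le m^{(3+o(1))m}$ of Az\'ocar Carvajal,
Santos, and Schacht.
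\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical Ramsey theory}
When the number of colors is unrestricted, an edge-colored clique need not
contain even two edges of the same color. Erd\H{o}s and Rado~\cite{ER}
identified the patterns which remain unavoidable.

\begin{theorem}[Erd\H{o}s-Rado]
Given $m$, let $n$ be sufficiently large. Then every edge-coloring of the
complete graph on $\{1,\dots,n\}$ has a copy of $K_m$ whose color classes are
determined by one of four rules: two edges agree in color always, exactly when
their smaller endpoints coincide, exactly when their larger endpoints coincide,
or only when they are the same edge.
\end{theorem}

The least such $n$ is denoted by $ER(m)$. Lefmann and R\"odl~\cite{LR} showed
that it lies between $2^{\Omega(m^2)}$ and $2^{O(m^2\log m)}$. All logarithms in
this note are to base $2$.

\subsection{The bipartite canonization theorem}
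Call the two sides of $K_{n,n}$ left and right. An edge-colored copy of
$K_{m,m}$ is \emph{canonical} if it is
\begin{itemize}
  \item \emph{monochromatic}: it uses a single color;
  \item \emph{left-colored}: two edges agree in color exactly when they share
        their left endpoint;
  \item \emph{right-colored}: two edges agree in color exactly when they share
        their right endpoint; or
  \item \emph{rainbow}: it uses $m^2$ colors.
\end{itemize}

\begin{theorem}[Rado~\cite{Rado}]\label{rado}
Given $m$, every edge-coloring of a sufficiently large $K_{n,n}$ contains a
canonical $K_{m,m}$.
\end{theorem}

Write $ER_B(m)$ for the least $n$ that suffices. Kostochka, Mubayi, and
Verstra\"ete~\cite{KMV} used the sunflower lemma to obtain a bound of the form
$m^{\mathrm{poly}(m)}$, and Dob\'ak and Mulrenin found the correct order of the
exponent. Our purpose is to give a simpler proof of their result, and with it of
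Theorem~\ref{rado}.

\begin{theorem}[Dob\'ak-Mulrenin~\cite{DM}]\label{main}
For suitable absolute constants $c,c'>0$, the inequalities
\[
  2^{c\,m\log m}\le ER_B(m)\le 2^{c'm\log m}
\]
hold for every integer $m\ge1$.
\end{theorem}

Since $ER_B(1)=1$, we assume from now on that $m\ge2$. We will show that
\begin{equation}\label{explicit}
  (m^2-1)^{(m-1)/2}<ER_B(m)\le 4m^6\binom{2m^4}{m}.
\end{equation}
This gives $c=1/4$ and $c'=10$ for all $m$, and $c=1-o(1)$ and $c'=3+o(1)$ as
$m\to\infty$. The constants in~\cite{DM} are $1-o(1)$ and $8+o(1)$. The value
$3+o(1)$ was first reached by Az\'ocar Carvajal, Santos, and
Schacht~\cite{ASS}, in their work on partite hypergraphs. Independently
of~\cite{DM}, Gishboliner, Milojevi\'c, Sudakov, and Wigderson~\cite{GMSW}
proved results which include the analogue of Theorem~\ref{main} for a complete
host graph.

The upper bounds in \cite{ASS,DM,GMSW} share a plan. One fixes a threshold
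above which a color counts as popular at a vertex. If few vertices have a
popular color, one finds a rainbow copy. If many do, one forms an auxiliary
graph from the edges in popular colors, estimates its density, and applies the
K\H{o}v\'ari-S\'os-Tur\'an theorem~\cite{KST} or a generalization of it.

We need neither popular colors, nor the auxiliary graph, nor an extremal
theorem. Instead we cut both sides of $K_{n,n}$ arbitrarily into small blocks.
If every pair of opposite blocks spans a monochromatic $K_{1,m}$, then these
stars far outnumber their possible leaf sets, and stars with a common leaf set
give a canonical copy. Otherwise, within some pair of blocks every vertex sees
every color fewer than $m$ times, and a random sample gives a rainbow copy.

Both tools are old. Sorting stars by their leaf sets goes back to~\cite{KST},
and the proofs in~\cite{KMV} and~\cite{DM} open by doing so for monochromatic
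stars with leaves in one small set. That controls the colors at the vertices of
one side only, and most of the work in those proofs comes afterwards. What we
add is the partition into blocks, which makes the same step control both sides
at once. Finding rainbow subgraphs in colorings without large monochromatic
stars is a standard matter, see Babai~\cite{Babai} and Alon, Jiang, Miller, and
Pritikin~\cite{AJMP}. We do it by sampling and deletion, as in~\cite{ASS}, with
the collision estimate used in~\cite{GMSW}.

Section~\ref{lower} contains the lower bound and Section~\ref{upper} the upper
bound. Neither relies on any cited result. Section~\ref{remarks} closes with two
remarks and a problem.

\section{The lower bound in Theorem \ref{main}}\label{lower}

We use the usual random coloring, as in~\cite{DM}. Let $q=m^2-1$ and
$n=\lfloor q^{(m-1)/2}\rfloor$, and give each edge of $K_{n,n}$ an independent,
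uniformly random color from a set of $q$ colors. These are too few for a rainbow
$K_{m,m}$. In any other canonical copy, there is a side on which each vertex
sees only one color. The expected number of such copies is at most
\[
  2\binom nm^2q^{-m(m-1)}\le\frac{2\,n^{2m}}{(m!)^2\,q^{m(m-1)}}
  \le\frac{2}{(m!)^2}<1,
\]
so some coloring has no canonical copy. Hence $ER_B(m)>(m^2-1)^{(m-1)/2}$. This
quantity is $m^{(1-o(1))m}$, and it is at least $m^{m/4}$ for every $m\ge2$.
\qed

\section{The upper bound in Theorem \ref{main}}\label{upper}

In this section, a \emph{star} is a monochromatic copy of $K_{1,m}$, with its
center on either side.

\begin{proposition}\label{blocks}
Let $s\ge m$ and $n=2m^2s\binom sm$. Every edge-coloring of $K_{n,n}$ contains a
canonical $K_{m,m}$ or a copy of $K_{s,s}$ with no star.
\end{proposition}

\begin{proof}
Cut each side into $L=2m^2\binom sm$ blocks of size $s$. We may assume that each
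of the $L^2$ pairs of opposite blocks spans a star, and we pick one star from
each pair. The leaves of each of these $L^2$ distinct stars form an $m$-subset
of a block, and there are only
\[
  2L\binom sm=\frac{L^2}{m^2}
\]
such subsets. So $m^2$ of the stars have the same leaves, and therefore distinct
centers. Either $m$ of them have pairwise different colors, or they use fewer
than $m$ colors and $m$ of them have the same color. The union of these $m$
stars is a left-colored, right-colored, or monochromatic $K_{m,m}$.
\end{proof}

\begin{proposition}\label{sample}
Let $s=2m^4$. Every edge-coloring $\Delta$ of $K_{s,s}$ with no star contains a
rainbow $K_{m,m}$.
\end{proposition}

\begin{proof}
Choose left vertices $a_1,\dots,a_{2m}$ and right vertices $b_1,\dots,b_m$
independently and uniformly at random, and form the $2m\times m$ matrix with
entries $\Delta(a_i,b_j)$. The entries in two different positions $(i,j)$ and
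$(i',j')$ are equal with probability less than $m/s$. Indeed, if $j\ne j'$,
reveal $b_j$ last, and note that fewer than $m$ of the $s$ edges at $a_i$ have
the color $\Delta(a_{i'},b_{j'})$. If $j=j'$, reveal $a_i$ last instead.

There are $\binom{2m^2}{2}<s$ pairs of positions, so some outcome has fewer than
$m$ pairs of equal entries. For each such pair, delete a row containing one of
its members. At least $m$ rows survive, and all their entries are distinct. In
particular, no vertex is repeated among the surviving rows or among the columns,
so any $m$ of these rows give a rainbow $K_{m,m}$.
\end{proof}

Applying both propositions with $s=2m^4$, we obtain
\[
  ER_B(m)\le 4m^6\binom{2m^4}{m}\le 4m^6(2em^3)^m=m^{(3+o(1))m}.
\]
For every $m\ge2$ we have $4m^6\le m^{4m}$ and $2e\le m^3$, so the bound is at
most $m^{10m}$. This proves \eqref{explicit} and Theorem~\ref{main}. \qed

\section{Concluding remarks}\label{remarks}

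The size of the rainbow copy enters the argument only through the block size.
For $t\ge m$, the proof of Proposition~\ref{sample} with $s=2mt^3$ and a
$2t\times t$ matrix produces a rainbow $K_{t,t}$. Thus sides of size at least
$4m^3t^3(2et^3)^m$ force either a rainbow $K_{t,t}$ or a monochromatic,
left-colored, or right-colored $K_{m,m}$.

Proposition~\ref{blocks} works because stars with a common leaf set already make
up a complete bipartite graph. It says nothing about edges between the centers
or between the leaves, so it does not bound $ER(m)$. For the extension of
Theorem~\ref{rado} to partite hypergraphs, single-exponential bounds are proved
in~\cite{ASS}, and Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov~\cite{GHMS} have
determined the order of the exponent in the tripartite case. For graphs, the
question of the right constant, raised in~\cite{DM}, is not settled
by~\eqref{explicit}.

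\begin{problem}
Does $\log ER_B(m)/(m\log m)$ converge as $m\to\infty$, and if so, to what
value?
\end{problem}

\end{document}
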